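\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}[1]{\mathit{#1}}

\title{Global Stability of Competitive\\ Lotka--Volterra Systems is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Lotka--Volterra systems are the basic model of interacting populations. Linear stability of a positive equilibrium is easy to test, but for global stability only sufficient conditions are known in general. We show that global stability is undecidable. This holds for a fixed number of species that all compete with each other, have the same growth rate, and have rational competition coefficients arbitrarily close to one. It holds even when the equilibrium is promised to be linearly stable. Earlier undecidability results for such equations concern the trajectory of one given initial state, whereas our reduction controls all positive solutions. As a consequence, no algorithmically checkable condition on the coefficients is both necessary and sufficient for global stability.
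\end{abstract}

\section{Introduction}

The Lotka--Volterra equations $\dot z_i=z_i(r_i+\sum_j a_{ij}z_j)$ describe populations whose per capita growth rates depend linearly on the densities~\cite{HS,Tak}. Suppose that such a system has an equilibrium at which all species are present. The Routh--Hurwitz test decides whether this equilibrium is linearly stable. The harder question is whether it is \emph{globally stable}, that is, whether the community returns to it from every state in which no species is missing.

Almost fifty years ago, Goh~\cite{Goh} observed that the answer is positive whenever the matrix $(a_{ij})$ is diagonally stable. For two competing species linear stability already suffices~\cite{HS}, but for three it does not~\cite{Zee80}. Many further sufficient conditions have been found, see~\cite{Tak,ZZ}. To our knowledge, it has remained open whether there is an effective condition that is also necessary.

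We answer this question in the negative; Table~\ref{tab} places the result among the known ones. From a Turing machine we compute a competitive system with a linearly stable equilibrium such that (i)~if the machine halts from every configuration, then all positive solutions converge to the equilibrium, and (ii)~otherwise some positive solution loses a species. The number of species does not depend on the machine.

\begin{table}[t]
\caption{Is a linearly stable positive equilibrium globally stable?}\label{tab}
\centering
\setlength{\tabcolsep}{8pt}
\begin{tabular}{l|l}
class of systems & answer\\\hline
diagonally stable matrix & always~\cite{Goh}\\
two competing species & always~\cite{HS}\\
three competing species & not always~\cite{Zee80}\\
$N$ competing species, for some fixed $N$ & \textbf{undecidable}
\end{tabular}
\end{table}

\paragraph{Related work.}
The closest result that we know is due to Andrade, Frongillo and Piliouras~\cite{AFP}. They prove that reachability from a given state is undecidable for replicator dynamics, which is equivalent to Lotka--Volterra dynamics by a transformation of Hofbauer~\cite{Hof81}. Similar results hold for the Skorokhod problem~\cite{GK}, billiards~\cite{MR} and reaction--diffusion equations~\cite{CR}. They need to control only the solutions that start from encoded inputs.

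Blondel, Bournez, Koiran and Tsitsiklis~\cite{BBKT} proved that global stability is undecidable for discrete-time saturated linear systems. From them we take the idea of reducing from Hooper's mortality problem~\cite{Hoo}. Their maps are piecewise affine and simulate a machine exactly, while our vector fields are quadratic and make errors that have to be controlled.

The computation takes place near a heteroclinic network of the kind discovered by May and Leonard~\cite{ML}. It is well known that the dynamics there is asymptotically piecewise linear in logarithmic coordinates~\cite{ADP,Hof94}. We also use Moore's coding of stacks by real numbers~\cite{Moo}, Bennett's history tape~\cite{Ben}, and a fixed point argument in the spirit of covering relations~\cite{ZG}. The additional ingredient is a set of guard species. They force every solution either to compute correctly or to converge.

\section{Definitions}

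We first define the systems and the problem, and then give a small example.

\begin{definition}[Lotka--Volterra System]
A \emph{Lotka--Volterra system} with $N$ species is a system of equations
$\dot z_i=z_i\bigl(r_i+\sum_{j=1}^N a_{ij}z_j\bigr)$, $1\le i\le N$, with rational $r_i$ and $a_{ij}$. It is \emph{competitive} if $r_i>0$ and $a_{ij}<0$ for all $i,j$.
\end{definition}

A solution is \emph{positive} if all its coordinates are positive at time $0$, and hence at all times. A positive equilibrium $z^*$ is \emph{linearly stable} if all eigenvalues of the Jacobian at $z^*$ have negative real part. Such an equilibrium is \emph{globally stable} if every positive solution exists for all $t\ge0$ and converges to $z^*$.

\begin{problem}[Global Stability]
Given a Lotka--Volterra system with a linearly stable positive equilibrium $z^*$, is $z^*$ globally stable?
\end{problem}

The following example is adapted from a game of Zeeman~\cite{Zee80}. Let $N=3$, $r_i=1$ and
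\[
(a_{ij})=-\frac17\begin{pmatrix}7&1&11\\10&7&2\\8&4&7\end{pmatrix}.
\]
At the equilibrium $\frac7{19}(1,1,1)$ the Jacobian has eigenvalues $-1$ and $(-1\pm i\sqrt2)/19$. The equilibrium is not globally stable, because $(1,0,0)$ is also linearly stable. Here the obstruction is found by inspecting the boundary equilibria. In our construction the obstruction is an infinite computation.

Our Turing machines are deterministic and have two tape symbols. In each step they write a symbol and move left, move right or stay. A \emph{configuration} consists of a state and a two-way infinite tape with arbitrary contents and a marked cell. A machine is \emph{mortal} if it halts from every configuration. We rely on the following result.

\begin{theorem}[Hooper~\cite{Hoo}]\label{hooper}
It is undecidable whether a given Turing machine is mortal.
\end{theorem}

Unless stated otherwise, $\|\cdot\|$ is the $\ell^1$ norm or the corresponding operator norm.

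\section{Undecidability for a Fixed Flowchart}

In this section we translate mortality into a question about piecewise linear motion. The combinatorial structure of this motion is the same for all machines.

An \emph{interval program} has finitely many variables, each ranging over $(0,1)$, and finitely many nodes. Each node has a variable $y$ and a rational parameter $\theta\in(0,1)$. Let $\pi_0(y)=\theta y$ and $\pi_1(y)=\theta+(1-\theta)y$. There are two kinds of nodes.
\begin{itemize}
\item A \emph{push node} has input ports $0,1$ and one output port. Entering through port $b$ replaces $y$ by $\pi_b(y)$.
\item A \emph{pop node} has one input port and output ports $0,1$. If $y\in\pi_b((0,1))$, then $y$ is replaced by $\pi_b^{-1}(y)$ and the node is left through port $b$.
\end{itemize}
Edges lead from output ports to input ports, and each port belongs to at most one edge. A run may start at any input port with any values. It stops at a port without an edge, or when $y=\theta$ at a pop node. It is \emph{$\varepsilon$-regular} if all values stay in $[\varepsilon,1-\varepsilon]$. A \emph{flowchart} is a program whose parameters are left unspecified.

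\begin{lemma}\label{flow}
There is a flowchart with six variables with the following property. From a Turing machine $M$ one can compute its parameters and a rational $\varepsilon\in(0,1)$ such that the program has no infinite run if $M$ is mortal, and has an infinite $\varepsilon$-regular run otherwise. Every node has an outgoing edge, there are no loops, and any two nodes are joined by at most one edge.
\end{lemma}

\begin{proof}
With $\theta=1/2$, the nodes push and pop the binary digits of a variable. We use five variables $\var{Left}$, $\var{Right}$, $\var{State}$, $\var{Table}$ and $\var{History}$ as stacks. The sixth variable is $\var{Timer}$. Symbols of a fixed finite alphabet are coded by words of equal length over the blocks $01$ and $10$.

The tape is kept in $\var{Left}$ and $\var{Right}$, with the scanned symbol on top of $\var{Right}$. State number $i\ge0$ is written as $|^i\#$ on top of $\var{State}$. Let $\var{tab}$ be the binary word, of length $\ell$, that lists the instructions of $M$ ordered by state and scanned symbol, followed by an end marker. Each entry is either a halting symbol or gives the symbol to write, the move, and the next state in unary. Each entry ends with a separator. The program repeats the following round.
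\begin{enumerate}
\item Push $\var{tab}$ on $\var{Table}$.
\item Pop $\var{State}$ through the first $\#$, discarding two entries of $\var{Table}$ for each $|$. Pop the scanned symbol, and discard one more entry if it is $1$.
\item Pop the next entry, update the tape accordingly, and push the new state on $\var{State}$.
\item Pop $\var{Table}$ through the end marker.
\end{enumerate}
A halting entry, an invalid code or an unexpected symbol stops the run. Step~1 takes two nodes: first $\pi_0$ with parameter $2^{-\ell}/(1-\vartheta)$, then $\pi_1$ with parameter $\vartheta$, where $\vartheta=0.\var{tab}$ in binary. Their composition is $y\mapsto\vartheta+2^{-\ell}y$.

Let $\theta_0=1-1/(2\ell)$, so that $\theta_0^\ell\ge1/2$. In Step~1 we also multiply $\var{Timer}$ by $\theta_0^\ell$, using a push node. After each digit popped from $\var{Table}$ we divide $\var{Timer}$ by $\theta_0$, using a pop node whose port $1$ has no edge.

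Where two edges of this flowchart meet, we insert a push node for $\var{History}$ that they enter through different ports, followed by pushes of $0$ and of $1$. We then delete nodes without outgoing edges as long as there are any. Finally, we subdivide each edge by a push of $0$ on $\var{History}$ followed by a pop. None of this affects the infinite runs on the other variables. The resulting flowchart has the required shape and does not depend on $M$.

Consider an infinite run. Every cycle that avoids Step~1 pops $\var{Table}$, and $\var{Timer}$ stays below $1$. Hence Step~1 is executed infinitely often. From its first execution on, each round performs one step of $M$. A tape cell with an invalid code is never read, so we may regard it as containing $0$. Thus $M$ is not mortal.

Conversely, suppose that $M$ does not halt from some configuration. Encode it, fill the rest of the stacks with blocks $10$, and start at Step~1 with $\var{Timer}=1/2$. Then $\var{Timer}$ stays in $[1/4,1/2]$. No stack contains five equal digits in a row, except for $\var{Table}$ between the two nodes of Step~1. So the run is infinite and $2^{-\ell-5}$-regular. \qed
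\end{proof}

\paragraph{Registers and Phases.}
We represent a variable by a pair of positive real \emph{registers} $(a,b)$, with value $a/(a+b)$. Each node owns $13$ registers. Three of them, $\mathsf a,\mathsf b,\mathsf e$, are for its own variable, and there is a pair for each of the other five variables. Each port has $12$ of these registers. Its pair for the node's variable is $(\mathsf e,\mathsf b)$ at port $0$, $(\mathsf a,\mathsf e)$ at port $1$, and $(\mathsf a,\mathsf b)$ at the remaining port.

Let $\lambda=4/\theta_{\min}$, where $\theta_{\min}$ is the least of the numbers $\theta$ and $1-\theta$ over all nodes. A \emph{phase} $j$ has a \emph{support} $W_j$ of $13$ registers and a \emph{direction} $w_j$, a vector that vanishes outside $W_j$.
\begin{itemize}
\item Each node is a phase, and its support consists of its own registers. For a pop node, $(\lambda+1)w_j$ equals $(-\theta,\theta-1,1)$ on $(\mathsf a,\mathsf b,\mathsf e)$ and $0$ elsewhere. For a push node it is the negative of this vector.
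\item Each edge is a chain of $12$ phases. Number the registers of its two ports in corresponding order. The support of the $i$-th phase consists of source registers $i,\dots,12$ and target registers $1,\dots,i$. The vector $(\lambda+1)w_j$ is $-1$ at source register $i$, is $\lambda$ at target register $i$, and is $0$ elsewhere.
\end{itemize}
Thus $\|w_j\|\le1$. Let $J$ be the set of phases. We write $j\to k$ if $k$ follows $j$, and then call $j$ and $k$ \emph{adjacent}. Every phase has a successor, and the undirected graph of phases has no cycle of length at most three.

If $j\to k$, we call $W_j\cap W_k$ a \emph{section}. It has $12$ registers. The direction $w_j$ is negative at the \emph{exit register}, the single element of $W_j\setminus W_k$. The direction $w_k$ is positive at the \emph{entry register}, the single element of $W_k\setminus W_j$. Moreover,
\begin{equation}\label{sec}
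\text{a section $W_j\cap W_k$ is contained in no third support.}
\end{equation}
Indeed, if the section contains registers of two nodes, then these determine the edge and the position on it. Otherwise it is a port, and different ports of a node have different sets of registers.

For a vector $R$ of register values, put
\[
\varphi_k(R)=\sum_{i\notin W_k}R_i,\qquad V_{kj}=\varphi_k(w_j).
\]
Then $|V_{kj}|\le1$ and $V_{jj}=0$. If $j\to k$, then $V_{kj}<0<V_{jk}$.

Let $\Gamma$ consist of one triple $(j,k,\bot)$ for every pair of distinct non-adjacent phases, and of the triples $(j,k,i)$ with $j\to k$ and $i\in W_j\cap W_k$. The $\bot$-coordinate of every vector is taken to be $0$. For $\gamma=(j,k,i)\in\Gamma$ define the linear form
\[
F_\gamma(R)=\varphi_j(R)+\varphi_k(R)+R_i .
\]

An \emph{exact run} consists of a walk $j_{-1}\to j_0\to j_1\to\cdots$ and vectors $R^0,R^1,\dots$ with two properties. First, $R^n$ is positive on $\Sigma_n=W_{j_{n-1}}\cap W_{j_n}$ and zero elsewhere. Second, $R^{n+1}=R^n+d_nw_{j_n}$ for some $d_n>0$. We then have $R^{n+1}=L_nR^n$, where the linear map $L_n:\R^{\Sigma_n}\to\R^{\Sigma_{n+1}}$ adds the multiple of $w_{j_n}$ that annuls the exit register.

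\begin{lemma}\label{exact}
If $M$ is mortal, there is no exact run. Otherwise there is a walk that carries, for every $\sigma_0>0$, an exact run with the following properties, where $\sigma_n=\sigma_0\lambda^{\lfloor n/13\rfloor}$.
\begin{enumerate}
\item On the segment $[R^n,R^{n+1}]$ we have $F_\gamma\ge\varepsilon\sigma_n$ for all $\gamma\in\Gamma$, and $\varphi_k\ge\varepsilon\sigma_n$ for all $k\notin\{j_{n-1},j_n,j_{n+1}\}$.
\item $d_0+\dots+d_n\le14(\lambda+1)\sigma_n$.
\item $\|(L_p\cdots L_n)^{-1}\|\le C\,2^{-(p-n)/13}$ for all $p\ge n$, with a constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The phase of a pop node preserves $\mathsf a+\mathsf b+\mathsf e$. It empties $\mathsf a$ first if $y<\theta$ and $\mathsf b$ first if $y>\theta$, and the remaining pair then represents $\pi_0^{-1}(y)$ or $\pi_1^{-1}(y)$, respectively. The phase of a push node does the reverse. An edge multiplies all registers by $\lambda$. So an exact run yields an infinite run of the program, and the first claim follows from Lemma~\ref{flow}.

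For the second claim, take an infinite $\varepsilon$-regular run and start it at the end of one of its edges. Represent every variable by a pair with sum $\sigma_0$. All nonzero entries of $R^n$ and $R^{n+1}$ are at least $\varepsilon\sigma_n$. By~\eqref{sec}, Property~1 holds at both ends of the segment, and hence on all of it. A node and the following edge take time at most $7(\lambda+1)\sigma_n$, which gives Property~2. The inverse of the map of a node has norm at most $2/\theta_{\min}$. The inverse of the map of a whole edge has norm $1/\lambda$. Their product is at most $1/2$, which gives Property~3. \qed
\end{proof}

\section{Undecidability for a Fixed Number of Species}

We now turn the phases into species. For every phase $j\in J$ there is a species $x_j$ and a \emph{helper} $h_j$. For every $\gamma\in\Gamma$ there is a \emph{guard} $G_\gamma$. Write
\[
m=|\Gamma|,\qquad S=\sum_jx_j,\qquad G=\sum_\gamma G_\gamma,
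\]
and fix the constants
\[
c=\frac{\varepsilon}{112(\lambda+1)},\qquad C_0=18m+3,\qquad\Lambda=28C_0+4 .
\]
For $j\in J$ and $\gamma=(j,k,i)\in\Gamma$ define the affine functions
\[
f_j(x)=2-2S-\sum_lV_{jl}x_l,\qquad
g_\gamma(x)=c+f_j(x)+f_k(x)-\sum_l(w_l)_i\,x_l .
\]
They satisfy $2-3S\le f_j\le2-S$ and $|g_\gamma-4-c|\le7S$. With a large integer $B$, chosen below, our system is
\begin{equation}\label{sys}
\begin{aligned}
\dot x_j&=x_j\,\bigl(f_j(x)-\Lambda G+h_j\bigr),\\
\dot G_\gamma&=G_\gamma\,\bigl(g_\gamma(x)-G_\gamma\bigr),\\
\dot h_j&=h_j\,\bigl(3\Lambda(G-2m)-h_j-Bx_j\bigr).
\end{aligned}
\end{equation}

During a computation the guards and helpers are rare. The species of the current phase is abundant, and $-\log x_k$ is close to $\varphi_k(R)$ for the current register values $R$. The guard $G_\gamma$ stays rare only as long as $F_\gamma(R)$ keeps pace with $ct$. Once a guard becomes abundant, it suppresses all $x_j$. The other guards then recover, the helpers follow, and the helpers bring the $x_j$ back at a density too low for them to affect each other.

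We call a positive solution \emph{silent} if $G_\gamma(t)<1$ for all $\gamma$ and all large $t$. The next three lemmas make the description precise. Their full proofs are in the appendices.

\begin{lemma}\label{latch}
One can compute $B$ such that all positive solutions of~\eqref{sys} exist and are bounded on $[0,\infty)$, the system has a linearly stable positive equilibrium $z^*$, and every positive solution is silent or converges to $z^*$.
\end{lemma}

\begin{proof}[Idea]
The suppression is so fast that a guard which reaches $1$ never falls to $1/2$. The system then becomes a small perturbation of independent logistic equations that drive damped predator--prey pairs. See Appendix~\ref{appA}. \qed
\end{proof}

\begin{lemma}\label{sound}
If \eqref{sys} has a silent solution, then $M$ is not mortal.
\end{lemma}

\begin{proof}[Idea]
Silent guards prevent non-adjacent phases from being abundant together. So the solution follows a walk of phases and makes a bounded error in each. These errors are negligible compared with the registers, and rescaling gives an exact run. See Appendix~\ref{appB}. \qed
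\end{proof}

\begin{lemma}\label{compl}
If $M$ is not mortal, then \eqref{sys} has a positive solution with $G(t)\to0$.
\end{lemma}

\begin{proof}[Idea]
The maps $L_n$ expand all directions in the long run. Hence all future errors can be compensated by one bounded change of the initial registers, which Brouwer's theorem provides. See Appendix~\ref{appB}. \qed
\end{proof}

It remains to make the system competitive, which we do by the projective transformation of~\cite{Hof81}. This gives our main result.

\begin{theorem}\label{main}
There is an integer $N$ with the following property. From a Turing machine $M$ and a rational $\delta>0$ one can compute a competitive Lotka--Volterra system with $N$ species, with all $r_i=1$ and all $|a_{ij}+1|<\delta$, and with a linearly stable positive equilibrium, such that:
\begin{itemize}
\item if $M$ is mortal, the equilibrium is globally stable;
\item otherwise some species tends to $0$ along some positive solution.
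\end{itemize}
Hence the global stability problem is undecidable for competitive systems with $N$ species.
\end{theorem}

\begin{proof}
Let $N=2|J|+m+1$, which depends only on the flowchart. Write~\eqref{sys} as $\dot z_i=z_i(b_{i0}+\sum_{j\ge1}b_{ij}z_j)$ for $1\le i<N$, and put $b_{0j}=0$ for all $j$. Choose a rational $s>0$ with $s|b_{ij}|<\min(\delta,1/2)$ for all $i,j$. Consider the competitive system
\[
\dot u_i=u_i\Bigl(1-\sum_{j=0}^{N-1}(1-s\,b_{ij})\,u_j\Bigr),\qquad0\le i<N .
\]
Along a positive solution, $U=\sum_iu_i$ satisfies $1-\frac32U\le\dot U/U\le1-\frac12U$. So $U$ is bounded above and away from $0$. In the coordinates $z_i=u_i/u_0$ and $u_0$ the system reads
\[
\dot z_i=s\,u_0\,z_i\Bigl(b_{i0}+\sum_{j\ge1}b_{ij}z_j\Bigr),\qquad
\dot u_0=u_0\Bigl(1-u_0\bigl(1+\sum_{j\ge1}z_j\bigr)\Bigr).
\]
Thus $z$ follows a solution of~\eqref{sys} in the time $s\int u_0\,dt$. That solution is bounded, so $u_0=U/(1+\sum z_j)$ is bounded away from $0$, and the new time tends to infinity.

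The point with $z=z^*$ and $u_0=1/(1+\sum z_j^*)$ is a positive equilibrium. Its Jacobian is block triangular, with one block a positive multiple of the Jacobian of~\eqref{sys} at $z^*$ and the other equal to $-1$. So it is linearly stable.

If $M$ is mortal, then $z\to z^*$ along every positive solution by Lemmas~\ref{latch} and~\ref{sound}, and the equation for $u_0$ shows that $u_0$ converges as well. Otherwise Lemma~\ref{compl} gives a positive solution along which the guards tend to $0$. Undecidability follows from Theorem~\ref{hooper}. \qed
\end{proof}

\section{Conclusion}

We have proved that global stability of a linearly stable positive equilibrium is undecidable for competitive Lotka--Volterra systems of a fixed dimension. In particular, in that dimension it cannot be described by finitely many polynomial inequalities with algebraic coefficients. Likewise, any class of Lyapunov functions whose existence can be decided misses some globally stable system. Since mortality is recursively enumerable by compactness, the systems that are not globally stable are not even recursively enumerable.

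Our $N$ is large and we have not tried to reduce it. The least dimension with an undecidable problem is unknown. In our unstable instances a species dies out. We do not know whether the problem stays undecidable under the promise that all positive solutions remain bounded away from the boundary.

\appendix
\section{Appendix: Proof of Lemma~\ref{latch}}\label{appA}

Let $\eta=9\Lambda^2|J|/(4B)$. From the start we take $B$ so large that $\eta C_0^2\le1$. In particular, $\eta\le1/(2m)$.

\paragraph{Boundedness.}
Put $H=\sum_jh_j$ and $Q=S+H/B$. The terms $x_jh_j$ cancel in $\dot Q$, and $h_j(3\Lambda G-h_j)\le9\Lambda^2G^2/4$. Hence
\begin{equation}\label{Q}
\dot Q\le S(2-S-\Lambda G)-6\Lambda mH/B+\eta G^2 .
\end{equation}
Also $\dot G\le G(5+7S)-G^2/m$. For $Y=Q+G$ we obtain
\[
\dot Y+Y\le(3S-S^2)+\bigl(6G-G^2/(2m)\bigr)\le9/4+18m .
\]
So every positive solution exists for all $t\ge0$, is bounded, and eventually satisfies $Y\le C_0$.

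\paragraph{A Guard That Reaches $1$ Stays Abundant.}
Suppose that the solution is not silent. Then there are $\gamma$ and $t_0$ such that $G_\gamma(t_0)\ge1$ and $Y\le C_0$ on $[t_0,\infty)$. Put $\mu=\Lambda/2-2=14C_0$. As long as $G_\gamma\ge1/2$, inequality~\eqref{Q} gives $\dot Q\le-\mu Q+1$. Therefore
\begin{equation}\label{crush}
7S(t)\le7C_0e^{-\mu(t-t_0)}+1/40 .
\end{equation}
While $1/2\le G_\gamma\le1$, the logarithmic derivative of $G_\gamma$ is at least $3-7S\ge-7C_0e^{-\mu(t-t_0)}$. The integral of this bound over $[t_0,\infty)$ is $-1/2>-\log2$. So $G_\gamma$ never falls to $1/2$, and \eqref{crush} holds for all $t\ge t_0$.

Thus eventually $7S<1/2$. Then every $g_{\gamma'}$ lies in $(3.5,5.5)$ and every $f_j$ lies in $[1,2]$. It follows that eventually every guard lies in $[3,6]$.

\paragraph{A Compact Set Independent of $B$.}
Put $X_j=Bx_j$. Fix $j$ and omit this index. We have
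\[
\dot X=X(h-D),\qquad\dot h=h(P-h-X),
\]
where $D=\Lambda G-f_j$ and $P=3\Lambda(G-2m)$. For large $t$ we have $D\ge1$, $P\le12\Lambda m$ and $P-D=2\Lambda(G-3m)+f_j\ge1$. Then
\[
\tfrac{d}{dt}(X+h)\le-(X+h)+(P+1)^2/4 ,
\]
so eventually $X+h\le C_1:=1+(12\Lambda m+1)^2/4$.

The function $\Phi=\log(Xh)-2X$ satisfies $\dot\Phi\ge1+X-2Xh$. This is at least $1/2$ if $h\le1/2$ or $X\le1/(4C_1)$. In the remaining case $\Phi>-\log(8C_1)-2C_1$. Hence eventually $\Phi\ge-\log(8C_1)-2C_1$, which bounds $X$ and $h$ away from $0$.

So every solution that is not silent eventually stays in a compact box $K$ in the open positive orthant of the coordinates $z=(X_j,G_\gamma,h_j)$. The box is computable and does not depend on $B$.

\paragraph{Convergence.}
In these coordinates the coefficients of the system are affine in $1/B$. At $1/B=0$ the linear equations for a positive equilibrium have the unique solution
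\[
G_\gamma=4+c,\qquad h_j=\Lambda G-2,\qquad X_j=2\Lambda(G-3m)+2 .
\]
Enlarge $K$ to contain a neighbourhood of this point. For large $B$ there is then an equilibrium $z^*$ in the interior of $K$. Let $\xi,\zeta,\chi$ be the deviations of the vectors $(X_j)$, $(G_\gamma)$, $(h_j)$ from it. With $|\cdot|$ the Euclidean norm,
\begin{align*}
\tfrac d{dt}\log X_j&=\chi_j+O(|\zeta|)+O(|\xi|/B),\\
\tfrac d{dt}\log G_\gamma&=-\zeta_\gamma+O(|\xi|/B),\\
\tfrac d{dt}\log h_j&=-\chi_j-\xi_j+O(|\zeta|).
\end{align*}
For a coordinate $y$ with equilibrium value $y^*$, let $\psi(y)=y-y^*-y^*\log(y/y^*)$ be Volterra's function. Its derivative along solutions is $(y-y^*)\frac d{dt}\log y$. For $0<\kappa\le1$ put
\[
E=\sum_j\Bigl(\psi(X_j)+\psi(h_j)+\kappa\,\xi_j\log\frac{h_j}{h_j^*}\Bigr)+\kappa^{-2}\sum_\gamma\psi(G_\gamma)
\]
and $q=\kappa|\xi|^2+|\chi|^2+\kappa^{-2}|\zeta|^2$. On $K$ we get
\begin{align*}
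\dot E&=-q+O\bigl(|\zeta|(|\xi|+|\chi|)+\kappa|\chi|(|\xi|+|\chi|)+\kappa^{-2}B^{-1}|\xi|(|\xi|+|\zeta|+|\chi|)\bigr)\\
&=-q+O\bigl(\kappa^{1/2}+\kappa^{-3}B^{-1}\bigr)\,q .
\end{align*}
The implied constants are computable from $K$ and the coefficients, and they do not depend on $\kappa$ or $B$.

Choose $\kappa$ small and then $B$ large. Then $\dot E\le-q/2$ on $K$, and $E$ lies between two positive multiples of $|z-z^*|^2$ on $K$. Hence every solution that stays in $K$ converges to $z^*$. The same inequalities show that $z^*$ is locally exponentially stable, and so it is linearly stable. \qed

\section{Appendix: Proofs of Lemmas~\ref{sound} and~\ref{compl}}\label{appB}

Given a positive solution and a vector $R(0)$, define
\[
R(t)=R(0)+\sum_jw_j\int_0^tx_j,\qquad Z(t)=\int_0^t(2-2S-\Lambda G).
\]
Integrating~\eqref{sys} gives the identities
\begin{align}
\log x_k(t)&=Z(t)-\varphi_k(R(t))+e_k(t),\label{idx}\\
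\log\frac{G_\gamma(t)}{G_\gamma(0)}&=ct+2Z(t)-F_\gamma(R(t))+F_\gamma(R(0))+\int_0^t(2\Lambda G-G_\gamma),\label{idG}
\end{align}
where $e_k(t)=\log x_k(0)+\varphi_k(R(0))+\int_0^th_k$.

A phase $j$ \emph{leads} at time $t$ if $x_j(t)$ is maximal among all $x_k(t)$. A \emph{tie} is a time at which more than one phase leads.

\begin{lemma}\label{track}
For every $\alpha\in(0,1)$ there are $\beta\in(0,1)$ and $C$ with the following property. Suppose that on an interval starting at $0$ a positive solution satisfies $\alpha\le S\le1/\alpha$, $h_j\le\beta e^{-ct}$ for all $j$, and $x_jx_k\le\beta e^{-ct}$ for all distinct non-adjacent $j,k$. Then at each tie exactly two phases $j\to k$ lead, and $\frac d{dt}\log(x_k/x_j)>0$. Moreover, $\int(S-x_j)\le C$ over every subinterval on which $j$ leads.
\end{lemma}

\begin{proof}
A leading phase has density at least $\alpha/|J|$. For small $\beta$, two leading phases are therefore adjacent, say $j\to k$. There are no triangles, so every other phase is non-adjacent to one of them and has density $O(\beta)$. Hence
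\[
\tfrac d{dt}\log(x_k/x_j)=-V_{kj}x_j+V_{jk}x_k+O(\beta)>0 .
\]

Now let $j$ lead on an interval. If $k\ne j$ is not adjacent to $j$, then $x_k=O(e^{-ct})$. Let $k$ be adjacent to $j$. Every $l\notin\{j,k\}$ is non-adjacent to $j$ or to $k$, so $x_kx_l=O(e^{-ct})$. Therefore
\[
\frac d{dt}\frac{x_k}{x_j}=x_k\Bigl(-V_{kj}+V_{jk}\frac{x_k}{x_j}\Bigr)+O(e^{-ct}).
\]
The numbers $-V_{kj}$ and $V_{jk}$ are nonzero and have the same sign. Since $0<x_k/x_j\le1$, integration bounds $\int x_k$ by a constant. \qed
\end{proof}

Under the hypotheses of Lemma~\ref{track}, the ties form a closed discrete set $\tau_0<\tau_1<\cdots$. Let $j_n$ lead after $\tau_n$, and let $j_{-1}$ be the other phase that leads at $\tau_0$. These phases form a walk, with sections $\Sigma_n$. While $j_n$ leads, we have
\begin{equation}\label{move}
R(t)=R(\tau_n)+\Bigl(\int_{\tau_n}^tS\Bigr)w_{j_n}+O(1).
\end{equation}
The functions $e_k$ are bounded. So by~\eqref{idx}, at a tie the exit register and the entry register differ by $O(1)$.

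Let $E_n=\max_{i\notin\Sigma_n}|R_i(\tau_n)|$. A register outside $W_{j_n}$ is outside $\Sigma_n$ and changes by $O(1)$ during phase $j_n$. The only other register outside $\Sigma_{n+1}$ is the exit register. At time $\tau_{n+1}$ it is within $O(1)$ of the entry register of $j_{n+1}$, which lies outside $W_{j_n}$. Hence
\begin{equation}\label{left}
E_{n+1}\le E_n+O(1).
\end{equation}
The constants in~\eqref{move} and~\eqref{left} depend only on the system, on $\alpha$, and on a bound for the $|e_k|$.

\subsection*{Proof of Lemma~\ref{sound}}

Shift time so that $G_\gamma<1$ for all $\gamma$ and all $t\ge0$, and take $R(0)=0$. In this proof, constants may depend on the solution. Since $G<m$, we have $h_j=O(e^{-t})$.

We claim that $S$ is bounded away from $0$. On an interval where $S\le1/7$, every guard has logarithmic derivative at least $2$. The guards stay below $1$, so $\int G\le m/2$ over this interval. Also $f_j\ge0$ there, so $\log S$ decreases by at most $\Lambda m/2$. This proves the claim.

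For $\gamma=(j,k,i)$, identities~\eqref{idx} and~\eqref{idG} give
\begin{equation}\label{guard}
\log x_j+\log x_k-R_i=\log G_\gamma-ct-\int_0^t(2\Lambda G-G_\gamma)+O(1)\le-ct+O(1).
\end{equation}
Taking $i=\bot$, we see that Lemma~\ref{track} applies from some time on.

No phase $j$ leads forever. Otherwise, for a successor $k$ of $j$, \eqref{move} would give $\varphi_k(R)-\varphi_j(R)\to-\infty$. By~\eqref{idx}, $x_k$ would then exceed $x_j$. So there are infinitely many ties, and $\tau_n\to\infty$.

At time $\tau_n$ both $x_{j_{n-1}}$ and $x_{j_n}$ are bounded away from $0$. Hence~\eqref{guard} gives
\[
R_i(\tau_n)\ge c\tau_n-O(1)\qquad\text{for all }i\in\Sigma_n .
\]
It also gives $x_{j_{n+1}}(\tau_n)=O(e^{-c\tau_n})$, because $j_{n+1}$ is distinct from $j_{n-1}$ and not adjacent to it. Growth rates are bounded, so $\tau_{n+1}-\tau_n\to\infty$. Thus $n=o(\tau_n)$, and $E_n=o(\tau_n)$ by~\eqref{left}.

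We have $\|R(\tau_n)\|=O(\tau_n)$. By~\eqref{move}, the exit register decreases linearly during phase $j_n$, and it ends with absolute value at most $E_{n+1}$. Hence $\tau_{n+1}=O(\tau_n)$.

By a diagonal argument, there is a sequence of indices $n\to\infty$ along which, for every $p\ge0$, the phase $j_{n+p-1}$ is eventually constant and $R(\tau_{n+p})/\tau_n$ converges. Each limit vector is at least $c$ on its section and zero elsewhere. By~\eqref{move}, consecutive limit vectors differ by a nonnegative multiple of the direction of the phase between them. The multiple is positive, since the exit register drops to $0$. So the limits form an exact run, and $M$ is not mortal by Lemma~\ref{exact}. \qed

\subsection*{Proof of Lemma~\ref{compl}}

Take the exact run $(j_n,R^n)$ of Lemma~\ref{exact}, and take $\beta$ from Lemma~\ref{track} for $\alpha=1/3$. We shall choose a constant $\rho\ge1$, then a large $\sigma_0$, and then a small $g>0$. Constants in $O(\cdot)$ do not depend on these three numbers.

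For $\xi\in\R^{\Sigma_0}$ with $\|\xi\|\le\rho$, put $R(0)=R^0+\xi$ and consider the solution with
\[
x_k(0)=\tfrac12e^{-\varphi_k(R(0))},\qquad h_j(0)=\beta/2,\qquad G_\gamma(0)=g .
\]
We keep track of the conditions
\begin{equation}\label{H}
\tfrac12<S<3,\qquad\Lambda G<\tfrac14e^{-ct},\qquad h_j<\beta e^{-ct},\qquad x_jx_k<\beta e^{-ct},
\end{equation}
the last for all distinct non-adjacent $j,k$. For large $\sigma_0$ and small $g$, they hold at time $\tau_0=0$. This time is a tie between $j_{-1}$ and $j_0$, and $E_0=0$. While~\eqref{H} holds we have $e_k=O(1)$, and~\eqref{left} gives $E_n=O(n)$. Let $\Delta_n$ be the restriction of $R(\tau_n)-R^n$ to $\Sigma_n$, so that $\Delta_0=\xi$.

\paragraph{One Step.}
Suppose that~\eqref{H} holds up to $\tau_n$, that the leading phases after $\tau_0,\dots,\tau_n$ are $j_0,\dots,j_n$, and that $\|\Delta_p\|<2\rho(p+1)$ for all $p\le n$. We claim that there is a next tie $\tau_{n+1}$, that~\eqref{H} holds up to it, that the next leading phase is $j_{n+1}$, and that
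\begin{equation}\label{err}
\Delta_{n+1}=L_n\Delta_n+\nu_n\qquad\text{with }\|\nu_n\|=O(n+1).
\end{equation}

Consider a time $t\ge\tau_n$ up to which~\eqref{H} holds and $j_n$ leads. Since $x_{j_{n+1}}\le x_{j_n}$, equations~\eqref{idx} and~\eqref{move} give
\[
\int_{\tau_n}^tS\le d_n+O(\rho(n+1)).
\]
So $R(t)$ is within $O(\rho(n+1))$ of the segment $[R^n,R^{n+1}]$. On this segment $\varphi_{j_n}=0$. Hence \eqref{idx} with $k=j_n$ gives $Z(t)=O(\rho(n+1))$.

The same bound on $\int S$ holds for the earlier phases. As $S>1/2$, Lemma~\ref{exact}(2) and the choice of $c$ yield $ct\le\varepsilon\sigma_n/4+O(\rho(n+1)^2)$. By Lemma~\ref{exact}(1), for every $\gamma$,
\[
F_\gamma(R(t))-2Z(t)-2ct\ \ge\ \varepsilon\sigma_n/2-O(\rho(n+1)^2)\ \ge\ \varepsilon\sigma_0/4 .
\]
The last inequality holds for all $n$ once $\sigma_0$ is large, because $\sigma_n/\sigma_0$ grows exponentially.

We check that none of the inequalities in~\eqref{H} can become an equality.
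\begin{itemize}
\item By~\eqref{idx}, $x_jx_k=O(e^{-\varepsilon\sigma_0/4-2ct})$ for distinct non-adjacent $j,k$. This suffices for large $\sigma_0$.
\item By~\eqref{idG}, $G_\gamma(t)=O(g\,e^{F_\gamma(R(0))}e^{-ct})$. This suffices for small $g$.
\item The helpers decay at rate at least $1$, since $G<m$.
\item We have $2-3S-\frac14\le\dot S/S\le2-S+\beta$. So $S$ increases at $1/2$ and decreases at $3$.
\end{itemize}
Thus~\eqref{H} persists while $j_n$ leads. The bound on $\int S$ shows that this lasts only a finite time.

The next leading phase $k$ is a successor of $j_n$, and $\varphi_k(R(\tau_{n+1}))=O(\rho(n+1))$ by~\eqref{idx}. For large $\sigma_0$, Lemma~\ref{exact}(1) forces $k=j_{n+1}$. Finally, all registers outside $\Sigma_n$ at time $\tau_n$, and all registers outside $\Sigma_{n+1}$ at time $\tau_{n+1}$, are $O(n+1)$. Together with~\eqref{move}, this gives~\eqref{err}.

Ties are transversal by Lemma~\ref{track}. So, by induction, the set of $\xi$ that satisfy the assumptions of step $n$ is open in the ball $\|\xi\|\le\rho$, and $\nu_n$ is continuous on it.

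\paragraph{Choice of the Initial State.}
By Lemma~\ref{exact}(3) and~\eqref{err}, we can fix $\rho\ge1$ such that
\begin{equation}\label{tail}
\sum_{p\ge n}\|(L_p\cdots L_n)^{-1}\|\,\sup\|\nu_p\|\le\rho(n+1)\qquad\text{for all }n .
\end{equation}
Define cut-off functions on the ball by $\omega_{-1}=1$ and
\[
\omega_n=\omega_{n-1}\cdot\max\Bigl\{0,\min\Bigl\{1,\,2-\frac{\|\Delta_n\|}{\rho(n+1)}\Bigr\}\Bigr\},
\]
with $\omega_n=0$ wherever $\omega_{n-1}=0$. The vector $\nu_n$ is defined and bounded wherever $\omega_n>0$. So $\omega_n\nu_n$, extended by zero, is continuous on the whole ball. By~\eqref{tail}, the formula
\[
\Psi(\xi)=-\sum_{p\ge0}(L_p\cdots L_0)^{-1}\omega_p\nu_p
\]
defines a continuous map of the ball to itself. By Brouwer's theorem it has a fixed point $\xi$.

For this $\xi$, suppose that $\omega_p=1$ for all $p<n$. Iterating~\eqref{err} gives
\[
\Delta_n=-\sum_{p\ge n}(L_p\cdots L_n)^{-1}\omega_p\nu_p .
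\]
Hence $\|\Delta_n\|\le\rho(n+1)$ by~\eqref{tail}, and $\omega_n=1$. By induction every step is carried out. The ties do not accumulate, since by continuity Lemma~\ref{track} would also apply at a finite limit point. So~\eqref{H} holds for all $t\ge0$, and in particular $G(t)\to0$. \qed

\end{document}
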